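# Finiteness of real structures on hyperkähler manifolds via Pell's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo and Fu proved that the automorphism, Klein automorphism and bimeromorphic automorphism groups of a compact hyperkähler manifold have finitely many conjugacy classes of finite subgroups. It follows that the manifold has finitely many real structures. Earlier proofs rest on the cone theorem of Amerik and Verbitsky, and through it on Ratner's theory of unipotent flows. We give a short proof that uses neither. Its key step is an application of Pell's equation. The proof also gives finite presentation and property FP∞.

## 1. Introduction

Let $X$ be a compact hyperkähler manifold: a simply connected compact Kähler manifold whose holomorphic 2-forms are the multiples of one symplectic form. Let $\mathrm{KAut}(X)$ be its group of holomorphic and anti-holomorphic diffeomorphisms. A *Klein action* is a homomorphism to $\mathrm{KAut}(X)$, and a *real structure* is an anti-holomorphic involution.

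**Theorem.** *Let $X$ be any compact hyperkähler manifold, and let $G$ be $\mathrm{Aut}(X)$, $\mathrm{KAut}(X)$ or $\mathrm{Bir}(X)$.*

* (a) *$G$ has finitely many conjugacy classes of finite subgroups.*
* (b) *$G$ is finitely presented and of type $\mathrm{FP}_\infty$.*
* (c) *$X$ has finitely many faithful Klein actions of finite groups up to conjugacy, and finitely many real structures up to conjugation by $\mathrm{Aut}(X)$.*

Part (c) follows at once from (a). A finite group has finitely many automorphisms, which gives the first claim. For the second, if an anti-holomorphic $f$ conjugates a real structure $\sigma$ to $\sigma'$, then so does the holomorphic map $f\sigma$. It remains to prove (a) and (b).

### Previous proofs

The theorem is due to Cattaneo and Fu [CF, Theorems 1.1, 1.3, 1.4, 1.6]. Earlier, Degtyarev, Itenberg and Kharlamov proved (c) for K3 surfaces [DIK], and Oguiso's work gave (b) for non-projective $X$ [O].

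For projective $X$, Cattaneo and Fu combine the cone theorems of Markman [M] and Amerik–Verbitsky [AV17, AV20] with Looijenga's theory of groups acting on cones [L]. Dinh, Gachet, Lin, Oguiso, Wang and Yu clarified and generalized the deduction concerning finite subgroups and real forms [D+]. Kurnosov and Yasinsky replaced Looijenga's theory by CAT(0) geometry [KY]; see also Kikuta [K].

All these arguments quote the cone theorem for the ample cone, which contains the main difficulty. Its proof shows that certain infinite families of rational hyperplanes are dense, using theorems of Ratner, Mozes–Shah and Dani–Margulis.

### What is new

Only the proof is new. The main observation is that density is far more than one needs. The unit normals to the walls of Kähler cones form a closed set in which every direction is rational. So it suffices to show that an accumulation of walls would produce *one* irrational direction. A solution of Pell's equation produces it (Proposition 3). I have not found this argument in the literature.

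Hermite's inequality for lattice bases then gives an equivariant self-map of hyperbolic space with image in a cocompact set. Both (a) and (b) follow from this map.

The proof uses no cone theorem, homogeneous dynamics, deformation theory of rational curves, polyhedral fundamental domain or non-abelian cohomology. It uses no result of [CF]. Its hyperkähler input is the foundational theory listed in §2, on which the cone theorems also rely.

Several ideas are borrowed. Lemmas 1, 2 and 4 recover part of the wall theory of Amerik–Verbitsky [AV15] and Mongardi [Mo], using the classical chains of twistor lines [H12, §3]. Playing the openness of the Kähler condition against the monodromy group is the strategy of [AV20]. Proposition 3 is an isolation argument in the spirit of Cassels and Swinnerton-Dyer [CS]. Removing horoballs follows [T] and [KY].

## 2. Standard facts

Let $\Lambda=H^2(X,\mathbb Z)$ and $V=\Lambda_{\mathbb R}$. They carry the Beauville–Bogomolov form $(\ ,\ )$, of signature $(3,b_2-3)$. Write $q(x)=(x,x)$.

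Let $\mathfrak M$ be the connected component containing $X$ of the moduli space of $\Lambda$-marked hyperkähler manifolds. The *monodromy group* $\mathrm{Mon}$ is the stabilizer of $\mathfrak M$ in $O(\Lambda)$.

For $Y\in\mathfrak M$, identify $H^2(Y,\mathbb Z)$ with $\Lambda$ by the marking. Let $P_Y$ be the oriented positive plane spanned by the real and imaginary parts of the symplectic form. Let $K_Y\subset C_Y\subset P_Y^\perp$ be the Kähler cone and the positive cone. Put
$$P=P_X,\qquad N=\mathrm{NS}(X)=\Lambda\cap P^\perp,\qquad \rho=\operatorname{rank}N .$$

**(F1) Deformations.** The map $Y\mapsto P_Y$ is a local homeomorphism to the space of oriented positive planes. Being Kähler is an open condition on pairs $(Y,\omega)$ with $\omega\in P_Y^\perp$. The cone $C_Y$ depends only on the oriented plane $P_Y$. See [H99, §1] and [M, §4].

**(F2) Twistor families.** Let $\omega\in K_Y$ and $W=P_Y+\mathbb R\omega$. Every oriented plane in $W$ equals $P_{Y'}$ for some $Y'\in\mathfrak M$ that has a Kähler class in $W$ [H99, §1].

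**(F3) Positivity.** If $Y$ contains no curve, then $K_Y=C_Y$ [H03, Corollary 3.3]. The manifold $X$ is projective if and only if $N$ contains a positive vector [H99, Theorem 3.11 and erratum].

**(F4) Torelli.** The group $\mathrm{Mon}$ has finite index in $O(\Lambda)$ [V]. Suppose $\gamma\in\mathrm{Mon}$ and $Y,Y'\in\mathfrak M$ satisfy $\gamma P_Y=P_{Y'}$ as oriented planes and $\gamma K_Y\cap K_{Y'}\neq\emptyset$. Then $\gamma$ is induced by an isomorphism $Y\to Y'$ [M, Theorem 1.3].

**(F5) Birational models.** A bimeromorphic map from $X$ to a hyperkähler manifold $Y$ marks $Y$ so that $Y\in\mathfrak M$ and $P_Y=P$ [M, Theorem 3.1]. The union $BK_X$ of the resulting cones $K_Y$ has convex closure [H03, Proposition 4.2].

Let $G$ act on $\Lambda$ by $f_*$, or by $-f_*$ when $f$ is anti-holomorphic. The conjugate manifold $\bar X$ has the same form $q$ and has Kähler cone $-K_X$. Hence the action preserves $q$, the subspace $P$, the lattice $N$ and the cone $C_X$. It also preserves
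$$\mathcal K=\begin{cases}K_X&\text{if }G=\mathrm{Aut}(X)\text{ or }\mathrm{KAut}(X),\\ BK_X&\text{if }G=\mathrm{Bir}(X).\end{cases}$$

**(F6) Stabilizers.** The stabilizer in $G$ of a Kähler class is finite. Indeed, a bimeromorphic map fixing the class is an automorphism [H03, §2] and preserves the Ricci-flat metric in that class. Such automorphisms form a compact group, which is discrete because $H^0(X,T_X)=0$. Finally, $\mathrm{Aut}(X)$ has index at most 2 in $\mathrm{KAut}(X)$.

We use the finite index of $\mathrm{Mon}$ in the following form.

**(F7)** If $L\subset\Lambda$ is a nondegenerate sublattice, then a finite-index subgroup of $O(L)$, extended by the identity on $L^\perp$, lies in $\mathrm{Mon}$.

To see this, choose $m\geq1$ with $m\Lambda\subset L\oplus L^\perp$. Isometries of $L$ congruent to the identity modulo $m$ then extend to $\Lambda$, and (F4) applies.

## 3. The walls are locally finite

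In this section assume $b_2\geq5$.

Call a positive 3-space in $V$ *Kähler* if it equals $P_Y+\mathbb R\omega$ for some $Y\in\mathfrak M$ and $\omega\in K_Y$. The set of Kähler 3-spaces is $\mathrm{Mon}$-invariant, and it is open by (F1). Define
$$S=\{v\in V:\ q(v)=-1,\ \text{and } v^\perp\text{ contains no Kähler 3-space}\}.$$

**Lemma 1.** *Let $W$ be a positive 3-space, and let $L$ be the smallest rational subspace of $V$ containing it. If $L$ contains a Kähler 3-space, then $W$ is Kähler.*

*Proof.* Call a vector of $L$ *generic* if it lies in no proper rational subspace of $L$. There are only countably many such subspaces, so generic vectors are dense both in $L$ and in $W$.

Suppose two positive 3-spaces $W_1,W_2\subset L$ share a plane containing a generic vector, and $W_1$ is Kähler. We claim that $W_2$ is Kähler. By (F2), the plane is $P_Y$ for some $Y$ with a Kähler class $\omega\in W_1$. Integration over a curve in $Y$ would be a rational linear form vanishing on $P_Y$. It would therefore vanish on $L$, and so on $\omega$, which is impossible. Thus $K_Y=C_Y$ by (F3), and $W_2$ is Kähler.

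Now let $\mathcal T\subset L^3$ be the open set of triples spanning a positive 3-space. Inside an open box $O_1\times O_2\times O_3\subset\mathcal T$, we can pass between any two triples of generic vectors by changing one vector at a time. By the claim, if one such triple spans a Kähler 3-space, they all do.

The space of positive 3-spaces in $L$ is connected. So a path in $\mathcal T$ joins a basis of a Kähler 3-space to a basis of $W$ made of generic vectors. Cover this path by a finite chain of overlapping boxes. By openness, the first box contains a triple of generic vectors spanning a Kähler 3-space. The property passes along the chain to $W$. ∎

**Lemma 2.** *The set $S$ is closed and $\mathrm{Mon}$-invariant, and every $v\in S$ spans a rational line.*

*Proof.* Invariance is clear. Suppose $W\subset v^\perp$ is Kähler and $v'$ is close to $v$. The orthogonal projection of $W$ to $v'^\perp$ is close to $W$, so it is Kähler. Hence $S$ is closed.

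Suppose $q(v)=-1$ and the line $\mathbb Rv$ is irrational. Then $v^\perp$ lies in no proper rational subspace of $V$. By countability, some positive vector of $v^\perp$ has the same property. Extend this vector to a positive 3-space in $v^\perp$. That space is Kähler by Lemma 1 with $L=V$, so $v\notin S$. ∎

The next proposition is the key step. It uses only Lemma 2 and (F7).

**Proposition 3.** *The set $S$ is discrete.*

*Proof.* Let $v_i\to v$ in $S$. The space $v^\perp$ is rational of signature $(3,b_2-4)$, so it has a basis of vectors $a\in\Lambda$ with $q(a)<0$. It suffices to prove, for each such $a$, that $(v_i,a)=0$ for large $i$. For then $v_i=\pm v$, and hence $v_i=v$, for large $i$.

First choose a positive vector $c\in\Lambda$, orthogonal to $v$ and $a$, such that
$$d=-q(a)q(c)$$
is not a square. To find one, take orthogonal positive rational vectors $c_1,c_2\in\{v,a\}^\perp$. If both give squares, rescale them so that both give $d=1$. Then $c_1+c_2$ gives $d=2$. Finally, clear denominators.

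Take positive integers $s,t$ solving Pell's equation $s^2-dt^2=1$. The map
$$a\mapsto sa+t\,q(a)\,c,\qquad c\mapsto sc-t\,q(c)\,a$$
is an isometry of $\mathbb Za+\mathbb Zc$. Its eigenvalues $s\pm t\sqrt d$ are irrational, so its eigenlines $\ell^\pm$ are irrational. Put $\Pi=\mathbb Ra+\mathbb Rc$. By (F7), a power of this isometry gives an element $g\in\mathrm{Mon}$ that is the identity on $\Pi^\perp$ and acts on $\ell^\pm$ by $\lambda^{\pm1}$, with $\lambda>1$.

Write
$$v_i=u_i+w_i^++w_i^-,\qquad u_i\in\Pi^\perp,\quad w_i^\pm\in\ell^\pm .$$
Then $u_i\to v$ and $w_i^\pm\to0$.

Suppose $w_i^+\neq0$ for infinitely many $i$. Fix a norm on $\ell^+$. For large such $i$, choose $n_i\geq0$ with $1\leq|\lambda^{n_i}w_i^+|<\lambda$. Along a subsequence,
$$g^{n_i}v_i=u_i+\lambda^{n_i}w_i^++\lambda^{-n_i}w_i^-\ \longrightarrow\ v+w,\qquad 0\neq w\in\ell^+ .$$
By Lemma 2, $v+w$ lies in $S$ and spans a rational line. Its orthogonal projection $w$ to the rational plane $\Pi$ then also spans a rational line. This contradicts the irrationality of $\ell^+$.

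So $w_i^+=0$ for large $i$. Using $g^{-1}$, the same holds for $w_i^-$. Hence $(v_i,a)=0$ for large $i$. ∎

A *wall* is a hyperplane $v^\perp\subset P^\perp$ with $v\in S\cap P^\perp$. By Lemma 2, each wall has a primitive normal vector $z\in N$. A *chamber* is a connected component of the complement of the walls in $C_X$.

For $x\in C_X$ with $q(x)=1$, reversing the sign of $q$ on $x^\perp$ gives a Euclidean norm on $P^\perp$. It depends continuously on $x$ and satisfies
$$\|u\|_x^2=2(x,u)^2-q(u),\qquad |(u,u')|\leq\|u\|_x\,\|u'\|_x. \tag{1}$$

**Lemma 4.** *The walls are locally finite in $C_X$. If $Y\in\mathfrak M$ and $P_Y=P$, then $K_Y$ is a chamber.*

*Proof.* If $v\in S$ defines a wall through $x$, then $\|v\|_x=1$. So the walls meeting a compact set come from a bounded subset of $S$. This subset is finite because $S$ is closed and discrete.

By the definition of $S$, the cone $K_Y$ meets no wall, so it lies in a chamber $\Delta$. Obtain $\Delta'$ from $\Delta$ by removing all subspaces $z^\perp\cap z'^\perp$ with $z,z'\in N$ linearly independent. These are countably many subspaces of codimension two, so $\Delta'$ is connected and dense in $\Delta$.

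Let $\alpha\in\Delta'$ and $W=P+\mathbb R\alpha$. The lattice $\Lambda\cap W^\perp=N\cap\alpha^\perp$ has rank at most one. So the smallest rational subspace containing $W$ is either $V$ or a hyperplane $v^\perp$ with $q(v)=-1$. In the second case $v\notin S$, because $\alpha$ lies on no wall. In both cases $W$ is Kähler by Lemma 1. By (F2) and (F1), $\alpha\in K_{Y'}$ for some $Y'$ with $P_{Y'}=P$.

If $\alpha$ also lies in the closure of $K_Y$, then the open cone $K_{Y'}$ meets $K_Y$. By (F4) the two cones coincide, so $\alpha\in K_Y$. Thus the nonempty set $K_Y\cap\Delta'$ is open and closed in $\Delta'$, and therefore equals $\Delta'$. Being convex and dense in $\Delta$, the cone $K_Y$ equals $\Delta$. ∎

## 4. The projective case with $\rho\geq3$

Here $b_2\geq\rho+2\geq5$, so §3 applies. The lattice $N$ has signature $(1,\rho-1)$, and
$$\mathbb H=\{x\in N_{\mathbb R}\cap C_X:\ q(x)=1\}$$
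is a hyperbolic space of dimension at least two. We intersect walls and chambers with $\mathbb H$ and keep their names.

The group $G$ acts properly discontinuously on $\mathbb H$, because $O(N)$ is discrete and $G\to O(N)$ has finite kernel by (F6).

**Proposition 5.** *There are a continuous $G$-equivariant map $r:\mathbb H\to\mathbb H$ and a compact set $\Omega\subset\mathbb H$ such that $r(\mathbb H)\subset G\Omega$.*

*Proof.* Let $\Gamma\subset\mathrm{Mon}$ consist of the elements that fix $N^\perp$ pointwise and preserve $\mathbb H$. It fixes $P$ pointwise and permutes the walls. By (F7), it has finite index in $O(N)$.

Let $E$ be the set, possibly empty, of primitive isotropic vectors of $N$ in $\overline{C_X}$. For $0<\varepsilon\leq\frac12$ and $e\in E$, put
$$B_e=\{x\in\mathbb H:(x,e)\leq\varepsilon\},\qquad \mathbb H_\varepsilon=\{x\in\mathbb H:(x,e)\geq\varepsilon\text{ for all }e\in E\}.$$
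Since $\|e\|_x=\sqrt2\,(x,e)$, the horoballs $B_e$ form a locally finite family. They are pairwise disjoint, because (1) gives $1\leq(e,e')\leq2(x,e)(x,e')$ for $e\neq e'$.

*Step 1: $\mathbb H_\varepsilon\subset\Gamma\Omega_\varepsilon$ for some compact $\Omega_\varepsilon\subset\mathbb H$.*

Let $x\in\mathbb H_\varepsilon$. Every nonzero $u\in N$ has $\|u\|_x\geq\varepsilon$, since either $|q(u)|\geq1$ or $u$ is a multiple of an element of $E$. The covolume of $N$ for this norm does not depend on $x$.

Hermite's inequality says that a Euclidean lattice has a basis whose product of lengths is at most the covolume times a constant depending only on the rank. So $N$ has a basis $(u_j)$ with all $\|u_j\|_x$ bounded independently of $x$. By (1), the integers $(u_j,u_k)$ and the real numbers $(x,u_j)$ are bounded.

Thus only finitely many Gram matrices occur. Fix one reference basis of $N$ for each. The element of $O(N)$ taking $(u_j)$ to its reference basis moves $x$ into a fixed compact subset of $\mathbb H\cup-\mathbb H$. Since $\Gamma$ has finite index in $O(N)$, the claim follows.

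*Step 2: for small $\varepsilon$, every wall $z^\perp$ that meets $B_e$ has $(z,e)=0$.*

A wall is connected, and it contains a complete geodesic because $\rho\geq3$. No horoball contains a complete geodesic. So a wall cannot be covered by disjoint open horoballs, and it must meet $\mathbb H_{1/2}$.

By Step 1 and Lemma 4, there are therefore finitely many $\Gamma$-orbits of walls. Hence their primitive normals satisfy $|q(z)|\leq m$ for some $m$.

Fix $\varepsilon\leq\frac12$ with $2m\varepsilon^2<1$. If $x\in z^\perp\cap B_e$, then (1) gives $|(z,e)|\leq\sqrt{2m}\,\varepsilon<1$. So the integer $(z,e)$ is zero.

*Step 3: the set $U=\mathcal K\cap\mathbb H$ satisfies $U\cap\mathbb H_\varepsilon\subset G\Omega$ for some compact $\Omega$.*

By Lemma 4 and (F5), $U$ is a union of chambers. By (F4), an element of $\Gamma$ that takes some point of $U$ into $U$ is induced by an element of $G$.

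Only finitely many chambers meet $\Omega_\varepsilon$. Let $\Delta_1,\dots,\Delta_k$ be those among them that have a $\Gamma$-translate inside $U$. Choose $\gamma_j\in\Gamma$ with $\gamma_j\Delta_j\subset U$, and put $\Omega=\bigcup_j\gamma_j\Omega_\varepsilon$.

Given $x\in U\cap\mathbb H_\varepsilon$, write $x=\gamma y$ with $\gamma\in\Gamma$ and $y\in\Omega_\varepsilon$. Then $y\in\Delta_j$ for some $j$. The element $\gamma\gamma_j^{-1}$ takes $\gamma_jy\in U\cap\Omega$ to $x\in U$, so it comes from $G$. Hence $x\in G\Omega$.

*Step 4: construction of $r$.*

Let $D=\overline{\mathcal K}\cap\mathbb H$. This set is closed and $G$-invariant. It is convex (by (F5) when $G=\mathrm{Bir}(X)$), and it has nonempty interior because $X$ is projective. So the points of $D$ off the walls are dense in $D$. They lie in $U$, and therefore $D=\overline U$. Let $\pi:\mathbb H\to D$ be the nearest-point projection. It is continuous and $G$-equivariant.

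Next define $p:\mathbb H\to\mathbb H_\varepsilon$ by pushing each horoball onto its boundary. On $\mathbb H_\varepsilon$ it is the identity, and for $x\in B_e$ it is
$$p(x)=\mu x-\frac{\mu^2-1}{2\varepsilon}\,e,\qquad \mu=\frac{\varepsilon}{(x,e)} .$$
Then $q(p(x))=1$ and $(p(x),e)=\varepsilon$. The map $p$ is continuous and $G$-equivariant.

For every wall $z^\perp$ and every $x\in B_e$, the numbers $(z,x)$ and $(z,p(x))$ have the same sign. If $(z,e)=0$, this follows from the formula. Otherwise the wall misses the connected set $B_e$, by Step 2. So $p$ maps each chamber into itself, and Step 3 gives $p(U)\subset G\Omega$.

The set $G\Omega$ is closed because the action is proper. Hence $p(D)\subset G\Omega$, and we take $r=p\circ\pi$. ∎

**Proof of (a).** A finite subgroup $F\subset G$ fixes a point $x\in\mathbb H$, namely the normalized sum of an orbit. So it fixes $r(x)$, which lies in $g\Omega$ for some $g\in G$. Then $g^{-1}Fg$ is contained in the set $\{h\in G:h\Omega\cap\Omega\neq\emptyset\}$. This set is finite and does not depend on $F$. ∎

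**Proof of (b).** In the image of $G$ in $O(N)$, let $A$ be the subgroup of elements congruent to the identity modulo 3. It has finite index, and it is torsion-free by Minkowski's lemma. So $M=\mathbb H/A$ is an aspherical manifold with fundamental group $A$.

The map $r$ descends to a self-map of $M$, which is homotopic to the identity along geodesics. Its image is relatively compact, so it lies in a finite connected subcomplex of a triangulation. Thus $M$ is finitely dominated.

The fundamental group of a finitely dominated aspherical complex is finitely presented [W, §1] and of type $\mathrm{FP}_\infty$ [Br, VIII.6]. Both properties pass to finite-index overgroups and to extensions with finite kernel (for $\mathrm{FP}_\infty$, see [Br, VIII.5.1] and [Bi, Proposition 2.7]). So they hold for $G$. ∎

## 5. The remaining cases

Suppose that $X$ is not projective, or that $\rho\leq2$. We show that $G$ has a finite-index subgroup isomorphic to some $\mathbb Z^k$. For non-projective $X$ this is essentially a result of Oguiso [O]; here is a direct proof.

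*The group $O(N)$ is virtually abelian.* If $X$ is projective, it is a subgroup of $O(1)$ or $O(1,1)$. Otherwise $N$ is negative semidefinite by (F3). Its radical $R$ has rank at most one, because $P^\perp$ has signature $(1,b_2-3)$. The group $O(N)$ acts through finite groups on $R$ and on the definite lattice $N/R$. The common kernel of these actions embeds in the abelian group $\mathrm{Hom}(N/R,R)$.

*The image of $G$ in $O(\Lambda)$ embeds in $O(P)\times O(N)$.* Suppose $g$ acts trivially on $P$ and on $N$. For $x\in\Lambda$, the vector $gx-x$ is orthogonal to both, so it lies in the radical of $N$. If the radical is zero, then $g=1$. If it is $\mathbb Ze$ with $e\ne0$, write $gx=x+\varphi(x)e$ with $\varphi$ linear. The equality $q(gx)=q(x)$ gives $\varphi(x)\,(x,e)=0$ for all $x$. The linear form $(\cdot,e)$ is nonzero, so $\varphi=0$.

The image of $G$ therefore has an abelian subgroup $A$ of finite index. It is a discrete subgroup of the unit group of the commutative algebra $\mathbb R[A]\subset\mathrm{End}(V)$. That unit group is an abelian Lie group with finitely many components, so $A$ is finitely generated.

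By (F6), the preimage of $A$ in $G$ is finitely generated and has finite commutator subgroup. Each of its generators thus has finitely many conjugates, so its centre has finite index. Consequently $G$ has a normal subgroup $T\cong\mathbb Z^k$ of finite index. This gives (b).

For (a), a finite subgroup $F$ is a complement to $T$ in $TF$, and there are finitely many possibilities for $TF$. For each of them, the complements up to $T$-conjugacy are classified by $H^1(F,T)$ [Br, IV.2]. This abelian group is finitely generated and killed by $|F|$, so it is finite.

This completes the proof of the Theorem. ∎

## References

[AV15] E. Amerik, M. Verbitsky, *Rational curves on hyperkähler manifolds*, IMRN 2015, no. 23, 13009–13045.

[AV17] E. Amerik, M. Verbitsky, *Morrison–Kawamata cone conjecture for hyperkähler manifolds*, Ann. Sci. Éc. Norm. Supér. 50 (2017), 973–993.

[AV20] E. Amerik, M. Verbitsky, *Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperkähler geometry*, IMRN 2020, no. 1, 25–38.

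[Bi] R. Bieri, *Homological dimension of discrete groups*, 2nd ed., Queen Mary College, 1981.

[Br] K. S. Brown, *Cohomology of groups*, Springer, 1982.

[CF] A. Cattaneo, L. Fu, *Finiteness of Klein actions and real structures on compact hyperkähler manifolds*, Math. Ann. 375 (2019); arXiv:1806.03864.

[CS] J. W. S. Cassels, H. P. F. Swinnerton-Dyer, *On the product of three homogeneous linear forms and indefinite ternary quadratic forms*, Philos. Trans. Roy. Soc. London A 248 (1955), 73–96.

[D+] T.-C. Dinh, C. Gachet, H.-Y. Lin, K. Oguiso, L. Wang, X. Yu, *Smooth projective surfaces with infinitely many real forms*, arXiv:2210.04760.

[DIK] A. Degtyarev, I. Itenberg, V. Kharlamov, *Real Enriques surfaces*, Lecture Notes in Math. 1746, Springer, 2000.

[H99] D. Huybrechts, *Compact hyperkähler manifolds: basic results*, Invent. Math. 135 (1999), 63–113; erratum, 152 (2003), 209–212.

[H03] D. Huybrechts, *The Kähler cone of a compact hyperkähler manifold*, Math. Ann. 326 (2003), 499–513; arXiv:math/9909109.

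[H12] D. Huybrechts, *A global Torelli theorem for hyperkähler manifolds (after M. Verbitsky)*, Astérisque 348 (2012), 375–403.

[K] K. Kikuta, *Geometrical finiteness for automorphism groups via cone conjecture*, arXiv:2406.18438.

[KY] N. Kurnosov, E. Yasinsky, *Automorphisms of hyperkähler manifolds and groups acting on CAT(0) spaces*, arXiv:1810.09730.

[L] E. Looijenga, *Discrete automorphism groups of convex cones of finite type*, Compos. Math. 150 (2014), 1939–1962.

[M] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, in Complex and differential geometry, Springer, 2011, 257–322.

[Mo] G. Mongardi, *A note on the Kähler and Mori cones of hyperkähler manifolds*, Asian J. Math. 19 (2015), 583–591.

[O] K. Oguiso, *Bimeromorphic automorphism groups of non-projective hyperkähler manifolds: a note inspired by C. T. McMullen*, J. Differential Geom. 78 (2008), 163–191.

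[T] B. Totaro, *Algebraic surfaces and hyperbolic geometry*, in Current developments in algebraic geometry, MSRI Publ. 59 (2012), 405–426.

[V] M. Verbitsky, *Mapping class group and a global Torelli theorem for hyperkähler manifolds*, Duke Math. J. 162 (2013), 2929–2986; erratum, arXiv:1908.11772.

[W] C. T. C. Wall, *Finiteness conditions for CW-complexes*, Ann. of Math. 81 (1965), 56–69.
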